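# PREDICTION OF NEW SPECIES FROM EXCHANGEABLE ARRAYS AND RELATIONAL SAMPLES

Claude

*Autonomous unpublished manuscript*

We study the prediction of new species when an observation is recorded only if several units are all sampled, as in networks, crossed or nested designs and exchangeable arrays. We show that, under subsampling, every pattern of such observations behaves exactly like an ordinary species with a random number of individuals. This yields effective frequency counts, to which the classical linear estimators apply with unchanged bias. From them we obtain the minimax prediction rate, up to logarithmic factors, for arbitrary patterns of overlap. We also prove that exchangeable arrays on $n$ units can be extrapolated, uniformly over their laws, if and only if the number of cells grows by a factor $o(\log n)$.

**1. Introduction.** Deciding whether to enlarge a sample often requires a forecast of how many new types it would reveal. In genomics the types are the genes of a cDNA library. See, for example, [19, 20]. In linguistics they are the words of an author [6], and in database management the values of an attribute [14]. Ecologists ask the question both for species and for the interactions between them, and the lack of a sampling theory for interactions is pointed out in [16].

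The classical model goes back to [10]. Each species is captured according to a Poisson process, and the rates are described by a measure $\rho$. The expected number of species found with sampling effort $t$ is then

$$F(t)=\int(1-e^{-\lambda t})\,\rho(d\lambda).\tag{1}$$

Let $M_k$ be the number of species observed $k$ times with effort $1$. Good and Toulmin [13] predict the number of species found with effort $R$ by

$$\sum_{k\ge1}\{1-(1-R)^k\}M_k,\tag{2}$$

which is unbiased, and has bounded coefficients when $R\le2$. With $n$ independent observations, smoothed versions of (2) are consistent when $R=o(\log n)$, and no estimator is uniformly consistent beyond this range [22]. For fixed $R\ge2$ the optimal normalized error is $n^{-1/R}$ up to logarithmic factors [23]. Extensions cover several populations [24] and independent sets of species of bounded size [7]. Longer horizons require further assumptions, such as regular variation [2, 9] or a Gibbs-type prior [12]. For the latter, Lijoi, Prünster and Walker [20] derive the predictive distributions explicitly.

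All these analyses rely on a model in which each observation comes from a single sampled unit. If units are retained with probability $u$, a species carried by $k$ of them is then lost with probability $(1-u)^k$. Many surveys are not of this kind. An edge of a network is seen only if both endpoints are sampled, and an entry of a table only if its row and its column are. The chance of losing a species now depends on the hypergraph formed by its occurrences, and the partition of the observations into species no longer suffices for prediction. Subgraph sampling has been studied for particular statistics, such as the number of components [11, 18], but we know of no counterpart of the theory above.

The purpose of this paper is to provide one. Its basis is an identity, Proposition 1, whose simplest case reads as follows. Let $H$ be any nonempty finite hypergraph whose edges have between one and $w$ vertices. Then there is a positive integer-valued random variable $A$ such that, when vertices are retained independently with probability $p$,

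$$\mathbb P(\text{no edge of }H\text{ is retained})=\mathbb E\big[(1-p^w)^A\big],\qquad 0\le p\le1.$$

Replacing the frequency of each species by the law of $A$ restores (1) and (2). Together with a variance bound, this leads to the main statistical results, Propositions 5 and 6. The first shows that the exponents found in [23] for independent observations govern all such designs, once the sample size is replaced by an effective size. The second determines the prediction horizon for jointly exchangeable arrays.

In Section 2 we define the sampling designs. In Section 3 we introduce effective abundances, derive the minimax rate and treat exchangeable arrays. We then relate the results to Gibbs-type priors and discuss computation. Section 4 illustrates the method on networks. The Appendix collects some facts on Laguerre polynomials, an auxiliary lemma and the proofs.

**2. Relational sampling designs.** A *library of order* $w$ consists of a finite set $V$ of units and a finite collection of records. Each record has a species and a *support* $e\subset V$, with $1\le|e|\le w$. No restriction is placed on how supports overlap or on how species are assigned to records. Given numbers $\alpha_v\ge0$, we write $\alpha(e):=\sum_{v\in e}\alpha_v$.

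DEFINITION 1. A *design of range* $T>1$ is a family of inclusion probabilities

$$p_v(t)=p_vt^{\alpha_v}\in(0,1],\qquad v\in V,\quad 0<t\le T,$$

such that $0<\alpha(e)\le1$ for every support $e$. The sample at effort $t$ is $S_t:=\{v:U_v\le p_v(t)\}$, where the $U_v$'s are independent and uniform on $(0,1)$. A record is observed at effort $t$ if its support is contained in $S_t$.

Let $H_x(t)$ be the family of supports of the observed records of species $x$. We set

$$K(t):=\operatorname{card}\{x:H_x(t)\ne\varnothing\},\qquad F(t):=\mathbb E[K(t)].$$

The basic sample corresponds to $t=1$. The data consist of $S_1$, the values $(p_v,\alpha_v)$ of its units and the nonempty families $H_x(1)$, up to a renaming of units and species. The aim is to predict $K(R)$ for some $R\in(1,T]$ or, equivalently, the number $K(R)-K(1)$ of new species.

The power form in Definition 1 is only a parametrization. Suppose the inclusion probabilities are to be raised from $p_v$ to $p'_v$, and that the probability of each record strictly increases, by a factor of at most $R$. Then $\alpha_v=\log(p'_v/p_v)/\log R$ defines a design of range $R$ with $p_v(R)=p'_v$. The main examples are the following.

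(i) In an *ordinary population* every record has its own unit, $\alpha_v=1$ and $p_v=1/T$. Taking $R=T$ gives the problem of counting the species in a finite population, while $T\to\infty$ gives the model (1). Incidence data arise when several records share a unit.

(ii) In a network the units are the vertices, the records are labeled edges and $\alpha_v=1/2$. Sampling $r$ times as many vertices corresponds to $R=r^2$.

(iii) In a crossed design a record requires a row and a column. In a nested design it requires, say, a donor and one of that donor's reads. If the two sampling rates are multiplied by $a$ and $b$, then $R=ab$, and the exponents are $\log a/\log R$ and $\log b/\log R$.

(iv) In a join of $w$ independently sampled tables a record requires one row from each table, and $K(t)$ counts the distinct values in the output.

Finally, say that two species are *adjacent* in a set $S\subset V$ if they have records whose supports lie in $S$ and intersect. An observed species is adjacent to itself. Let $\Gamma(t)$ be the expected number of ordered pairs of species adjacent in $S_t$. The *effective size* of the basic sample is

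$$F(1)^2/\Gamma(1).\tag{3}$$

It is the expected number of observed species divided by their average number of neighbors. For an ordinary population it equals $F(1)$.

**3. Effective abundances and prediction of new species.** We begin with a single species. For a finite family $H$ of finite sets of units and for $u\in(0,1]$, retain each unit $v$ independently with probability $u^{\alpha_v}$. Let $q_H(u)$ be the probability that no member of $H$ is entirely retained.

PROPOSITION 1. *Suppose that $\alpha(e)\le1$ for every $e\in H$. Then $(-1)^kq_H^{(k)}(u)\ge0$ for all $k\ge0$ and $u\in(0,1]$. If, moreover, $H$ is nonempty and $\alpha(e)>0$ for every $e\in H$, there is a unique probability distribution $(\pi_k(H))_{k\ge1}$ such that*

$$q_H(u)=\sum_{k\ge1}\pi_k(H)(1-u)^k,\qquad 0<u\le1.\tag{4}$$

The bound on $\alpha(e)$ cannot be relaxed, since a single support gives $q_H(u)=1-u^{\alpha(e)}$. For a species with $k$ records in an ordinary population, $\pi(H)$ is the point mass at $k$. This suggests the following terminology.

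DEFINITION 2. The distribution $\pi(H_x(t))$ is the *effective abundance* of the observed species $x$. The *effective frequency counts* are

$$\Phi_k(t):=\sum_{x:\,H_x(t)\ne\varnothing}\pi_k(H_x(t)),\qquad k\ge1.$$

These counts are nonnegative, sum to $K(t)$ and depend only on the sample at effort $t$. Their expectations are those of an ordinary population.

PROPOSITION 2. *For any library and any design of range $T$, let $m_a:=\mathbb E[\Phi_a(T)]\ge0$. Then, for $0<t\le T$ and $k\ge1$,*

$$F(t)=\sum_{a\ge1}m_a\Big\{1-\Big(1-\frac tT\Big)^a\Big\},\qquad
\mathbb E[\Phi_k(t)]=\sum_{a\ge k}m_a\binom ak\Big(\frac tT\Big)^k\Big(1-\frac tT\Big)^{a-k}.\tag{5}$$

Hence every estimator $\sum_kh_k\Phi_k(1)$ with bounded coefficients has exactly the bias that $\sum_kh_kM_k$ has in an ordinary population containing, on average, $m_a$ species of size $a$. For instance, the Good–Turing identity $\mathbb E[\Phi_1(t)]=tF'(t)$ holds for every library. The equivalence concerns expectations only, and fluctuations require a separate argument.

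PROPOSITION 3. *Let $g$ be a function of families of supports, with $g(\varnothing)=0$ and $|g|\le b$. For a library of order $w$,*

$$\operatorname{Var}\Big(\sum_xg(H_x(t))\Big)\le4^wb^2\,\Gamma(t).\tag{6}$$

*Moreover, $\Gamma(t)\le t^2\Gamma(1)$ for $1\le t\le T$.*

COROLLARY 1. *If $R\le2$, the estimator*

$$\hat K:=\sum_{k\ge1}\{1-(1-R)^k\}\Phi_k(1)\tag{7}$$

*is unbiased for $F(R)$, each observed species contributes to it a number in $[0,2]$, and $\mathbb E|\hat K-K(R)|\le2^{w+2}\Gamma(1)^{1/2}$.*

REMARK 1. Proposition 1 is a statement about arbitrary monotone formulae in disjunctive normal form. For a graph on $n$ vertices it says that $\sum_Ip^{|I|}(1-p)^{n-|I|}$, summed over the independent sets $I$, is a probability generating function in $1-p^2$. This polynomial therefore stays in $[-1,1]$ up to $p=\sqrt2$. The closest facts known to us are Mansour's bounds on the Fourier coefficients of formulae of bounded width [21], which control sizes and not signs, and the closure of Bernstein functions under products $f(t^\alpha)g(t^\beta)$ with $\alpha+\beta\le1$ [26], which corresponds to complete bipartite patterns. The proof combines the Margulis–Russo formula [25] with the decomposition according to the first satisfied clause, familiar from [17].

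3.1. *The minimax rate.* For $R>2$ the coefficients in (7) are unbounded. They can be written as $\int_0^\infty\{1-L_k(y)\}e^{-y/R}\,dy/R$, where $L_k$ is the Laguerre polynomial. We truncate the integral at a level $\tau>0$ and define

$$h_k:=\frac1R\int_0^\tau\{1-L_k(y)\}e^{-y/R}\,dy,\qquad \hat K_\tau:=\sum_{k\ge1}h_k\Phi_k(1).\tag{8}$$

PROPOSITION 4. *Let $2\le R\le T$ and $b:=2(\tau/R)e^{\tau/2-\tau/R}$. Then $|h_k|\le b$ for all $k$ and, for every library of order $w$,*

$$\mathbb E|\hat K_\tau-K(R)|\le16\Big(1+\frac\tau R\Big)e^{\tau/(2T)-\tau/R}F(R)+2^w(b+R)\,\Gamma(1)^{1/2}.\tag{9}$$

To assess this bound, consider the minimax relative error

$$\mathscr R_w(\nu,R,T):=\inf_{\hat K}\ \sup\ \frac{\mathbb E|\hat K-K(R)|}{F(R)}.$$

The infimum is over all functions of the data. The supremum is over all libraries of order $w$ and designs of range $T$ whose effective size (3) is at least $\nu$.

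PROPOSITION 5. *There are universal positive constants $c$, $C$ and $\nu_0$ such that, for all $w\ge1$, $\nu\ge\nu_0$ and $2\le R\le T$,*

$$c\,\ell^{-2}\nu^{-\gamma}\le\mathscr R_w(\nu,R,T)\le C\,2^w\ell\,\nu^{-\gamma},\tag{10}$$

*where*

$$\gamma:=\frac{2T-R}{2R(T-1)},\qquad \ell:=1+\frac{\log\nu}R.$$

*For $R\le\log\nu$ the upper bound is achieved by $\hat K_\tau$ with $\tau=T\log\nu/(T-1)$. Consequently, for fixed $w$ and $\nu\to\infty$, the minimax error tends to zero if and only if $R=o(\log\nu)$.*

The exponent equals $1/\{2(R-1)\}$ when $R=T$ and tends to $1/R$ as $T\to\infty$. For ordinary populations and fixed $R$, these two values are due to Polyanskiy and Wu [23], and our lower bound adapts their method. The new conclusion is that, at a given effective size, no pattern of overlap makes the exponent worse.

REMARK 2. The effective size cannot be replaced by the number of observed species. Indeed, replacing each species by $B$ species with the same supports multiplies $K(t)$ by $B$, but changes neither (3) nor the prediction problem. This device is used in [7] for incidence data. Note also that the choice of $\tau$ requires a lower bound on (3), and that the two sides of (10) differ by a factor of order $2^w\ell^3$.

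3.2. *Exchangeable arrays.* Fix $w\ge2$ and let $(X_e)$ be an array of species labels indexed by the $w$-subsets of $\mathbb N$. It is *jointly exchangeable* if its law is invariant under finite permutations of $\mathbb N$. See [1]. Let $K_n$ be the number of distinct labels in the $\binom nw$ cells contained in $[n]:=\{1,\ldots,n\}$. Effective counts are computed with $\alpha_v=1/w$. In this setting no assumption on the effective size is needed.

PROPOSITION 6. *Let $(X_e)$ be any jointly exchangeable array.*

(i) *Let $N_t$ be an independent Poisson variable with mean $(w!\,t)^{1/w}$, so that $[N_t]$ contains $t$ cells on average. There is a probability measure $\mu$ on $[0,\infty)$ such that, for all $t>0$ and $k\ge1$, the sample on $[N_t]$ satisfies*

$$\mathbb E[K_{N_t}]=\int\frac{1-e^{-\lambda t}}\lambda\,\mu(d\lambda),\qquad
\mathbb E[\Phi_k(t)]=\int\frac{e^{-\lambda t}(\lambda t)^k}{k!\,\lambda}\,\mu(d\lambda),\tag{11}$$

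*the integrands being defined by continuity at $\lambda=0$.*

(ii) *Let $n\ge w$, $m\ge1$ and $R:=(1+m/n)^w$. From the sample on $[n]$ compute $\hat K$ by (7) if $R<2$, and by (8) with $\tau=\log n$ otherwise. Then, with $C_w$ depending only on $w$,*

$$\frac{\mathbb E|\hat K-K_{n+m}|}{\binom{n+m}w}\le C_w\Big(1+\frac{\log n}R\Big)n^{-1/\max(R,2)}.\tag{12}$$

(iii) *As $n\to\infty$, there are predictors for which the left-hand side of (12) tends to zero uniformly over all jointly exchangeable arrays if and only if $R=o(\log n)$.*

By (i), the accumulation curve of every exchangeable array has the form (1), possibly with an added linear term, when effort is measured in cells. Inequalities derived from (1) thus carry over. For example, the Cauchy–Schwarz inequality shows that Chao's quantity [5], written as $(\mathbb E\Phi_1)^2/(2\mathbb E\Phi_2)$, is a lower bound for the expected number of unseen species.

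Part (ii) also has a Bayesian reading. The posterior median of $K_{n+m}$ minimizes the expected absolute error, and so it satisfies (12) under its own prior, whatever that prior may be.

Part (iii) is sharp, but we have not determined the best exponent in (12). For fixed $R>2$ it lies between $1/R$ and the value $w/R$ that [23] gives for independent labels.

3.3. *The Gibbs weights.* A Gibbs-type partition with parameter $\sigma\in(0,1)$ gives a block of size $k$ the weight $(1-\sigma)_{k-1}$, where $(a)_j:=a(a+1)\cdots(a+j-1)$. Under power-law growth the same weights describe the effective counts of any library of large effective size.

COROLLARY 2. *Fix $w$, $R>1$ and $\sigma\in(0,1)$. Consider a sequence of libraries of order $w$, with designs of range at least $R$, whose effective sizes tend to infinity. Suppose that $F(t)/F(1)\to t^\sigma$ for each $t\in(0,R]$, and set $\hat\sigma:=\Phi_1(1)/K(1)$. Then, in probability and for every $k\ge1$,*

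$$\frac{\Phi_k(1)}{K(1)}\to\frac{\sigma(1-\sigma)_{k-1}}{k!},\qquad \frac{K(1)R^{\hat\sigma}}{K(R)}\to1.$$

For comparison, suppose that $j$ species are seen in $n$ draws from a two-parameter Poisson–Dirichlet process. The posterior mean of the number seen in $n+m$ draws is $(j+\theta/\sigma)(\theta+n+\sigma)_m/(\theta+n)_m-\theta/\sigma$; see [8, 20]. Its leading term for large $n$ and $j$ is $j(1+m/n)^\sigma$. The large-sample form of the Bayesian estimator therefore remains valid for relational data, provided $\sigma$ is estimated from the effective counts. For independent observations this predictor is studied in [2, 7].

3.4. *Computation.* Evaluating $q_H$ includes counting the independent sets of a graph. Fortunately, the first few terms of (4) are enough for prediction.

PROPOSITION 7. *Fix $w$. The numbers $\pi_1(H),\ldots,\pi_L(H)$ can be computed in $w^L$ times a polynomial in $L$ and $|H|$ arithmetic operations. Moreover, let $\varepsilon\in(0,1/2)$ and $L:=\lceil3\log\nu/\varepsilon\rceil$. There is a predictor, linear in $K(1),\Phi_1(1),\ldots,\Phi_L(1)$, which satisfies the upper bound in (10) with $(1-2\varepsilon)\gamma$ in place of $\gamma$.*

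For fixed $w$ and $\varepsilon$, the cost is thus polynomial in $\nu$ and in the number of observed records.

**4. Application to network data.** Suppose that vertices are sampled and that the expected number of observed edges is to be doubled, so that $\alpha_v=1/2$ and $R=2$. By (4), a species whose edges form the graph $H$ contributes $1-q_H(2)$ to (7), where $q_H$ is continued analytically. Table 1 compares this weight with the one that (2) assigns on the basis of the number of edges.

TABLE 1
*Effective abundances of small graphs and their weights in the estimators (7) and (2), for $R=2$*

| $H$ | $q_H(u)$ | $\pi_1$ | $\pi_2$ | $\pi_3$ | Weight in (7) | Weight in (2) |
|---|---|---|---|---|---|---|
| One edge | $1-u$ | 1 | 0 | 0 | 2 | 2 |
| Two disjoint edges | $(1-u)^2$ | 0 | 1 | 0 | 0 | 0 |
| Two adjacent edges | $1-2u+u^{3/2}$ | 1/2 | 3/8 | 1/16 | 1.172 | 0 |
| Triangle | $1-3u+2u^{3/2}$ | 0 | 3/4 | 1/8 | 0.343 | 2 |
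| Star with three edges | $1-3u+3u^{3/2}-u^2$ | 1/2 | 1/8 | 3/16 | 1.515 | 2 |
| Cycle with four edges | $1-4u+4u^{3/2}-u^2$ | 0 | 1/2 | 1/4 | 0.686 | 0 |

The difference can be large. Let every species be a star, with different stars disjoint, and take the limit of small inclusion probabilities. At effort $t$ let the number of sampled centers be Poisson with mean $1000\sqrt t$, and let each star have a Poisson number of sampled leaves with mean $5\sqrt t$. Then $F(t)=1000\sqrt t\,(1-e^{-5\sqrt t})$. On average the basic sample contains about 993 species, and doubling the effort reveals about 420 new ones.

The partition of the observed edges into species has exactly the law it would have in the model (1) with a Poisson number of species, of mean 1000, all of rate 5. In that model, doubling reveals only $1000(e^{-5}-e^{-10})\approx7$ new species. Hence no function of the partition, whether frequentist or Bayesian, can be accurate in both situations. The estimator (7) is unbiased in both. In the network it gives a star with $j$ edges the weight $\sqrt2\{1-(1-\sqrt2)^j\}$, and its prediction of the number of new species has mean about 420 and standard deviation about 14.

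## APPENDIX

**A.1. Laguerre polynomials.** The Laguerre polynomials are $L_k(y)=\sum_{j=0}^k\binom kj(-y)^j/j!$. For $y\ge0$ one has $|L_k(y)|\le e^{y/2}$; see [27], (7.21.3). Since $L_k(0)=1$ and $L_k'=-\sum_{j<k}L_j$, it follows that

$$|1-L_k(y)|\le e^{y/2}\min(2,ky).\tag{13}$$

Let $B_a$ be binomial with parameters $a$ and $1/T$. The identity $\mathbb E\binom{B_a}j=\binom ajT^{-j}$ and termwise integration give, respectively,

$$\mathbb E[L_{B_a}(y)]=L_a(y/T),\qquad \frac1R\int_0^\infty L_a(y/T)e^{-y/R}\,dy=(1-R/T)^a.\tag{14}$$

**A.2. A nearly invisible perturbation.** The lower bound needs a signed population that affects $F(R)$ much more than it affects the basic sample. As in [23], we construct it from an analytic function. We use Carlson's inequality [4], which states that $(\sum_{a\ge1}|d_a|)^4\le\pi^2\sum_{a\ge1}d_a^2\sum_{a\ge1}a^2d_a^2$ for real $d_a$.

LEMMA A.1. *Let $T\ge2$, $\tau>0$ and $G(z):=(1+\tau/z)^{-2}e^{-\tau/z}$. There are real numbers $(d_a)_{a\ge1}$ such that*

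$$\sum_a|d_a|\le4e^{-\tau/(2T)},\qquad G(t)=\sum_ad_a\{1-(1-t/T)^a\}\quad(0<t\le T).$$

*Moreover, $c_k:=\sum_ad_a\mathbb P(B_a=k)$ satisfies $\sum_{k\ge1}k^2c_k^2\le9e^{-\tau}/\tau^2$.*

PROOF. Write $G(z)=\psi(x)$, where $x=\tau/z$ and $\psi(x)=(1+x)^{-2}e^{-x}$. If $\operatorname{Re}x>0$, then $|\psi(x)|\le e^{-\operatorname{Re}x}|1+x|^{-2}$ and $|\psi'(x)|\le3e^{-\operatorname{Re}x}|1+x|^{-2}$. Therefore

$$|G'(z)|=|x|^2|\psi'(x)|/\tau\le3e^{-\operatorname{Re}x}/\tau.\tag{15}$$

The function $f(\zeta):=G(T(1-\zeta))$ is thus analytic with bounded derivative in the unit disc. It extends continuously to the boundary, with $f(1)=0$. Let $-d_a$ be its $a$th Taylor coefficient, which is real.

Put $\beta:=\tau/(2T)$. For $\zeta=e^{i\phi}$ one has $x=\beta+iy$, with $y=\beta\cot(\phi/2)$. The measure $d\phi/(2\pi)$ becomes $\beta\,dy/(\pi|x|^2)$, and $|f'(\zeta)|=|x|^2|\psi'(x)|/(2\beta)$. Parseval's identity, applied to $f'$ and to $f-\psi(\beta)$, gives

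$$\sum_{a\ge1}a^2d_a^2=\frac1{4\pi\beta}\int_{\mathbb R}|x|^2|\psi'(x)|^2\,dy\le\frac{9e^{-2\beta}}{4\pi\beta}\int_{\mathbb R}\frac{dy}{1+y^2}=\frac{9e^{-2\beta}}{4\beta},$$

$$\sum_{a\ge1}d_a^2\le e^{-2\beta}\int_{\mathbb R}\min(9y^2,4)\frac{\beta\,dy}{\pi y^2}=\frac{24\beta e^{-2\beta}}\pi.$$

By Carlson's inequality, $\sum|d_a|\le(54\pi)^{1/4}e^{-\beta}\le4e^{-\beta}$. Since $f(1)=0$, we have $f(\zeta)=\sum_ad_a(1-\zeta^a)$, which is the stated expansion.

The same identity gives $G(1-\zeta)=\sum_ad_a\{1-(1-1/T+\zeta/T)^a\}$. Hence $-c_k$ is the $k$th Taylor coefficient of $G(1-\zeta)$. For $|\zeta|<1$ one has $\operatorname{Re}\{1/(1-\zeta)\}>1/2$, so (15) bounds the derivative of this function by $3e^{-\tau/2}/\tau$. Parseval's identity completes the proof. $\square$

**A.3. Proofs.**

PROOF OF PROPOSITION 1. Regard $H$ as a list $e_1,\ldots,e_r$, allowing repeated or empty members, and argue by induction on $r$. If $r=0$, then $q_H=1$.

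Let $S$ be the retained set. Call $v$ pivotal if $S\cup\{v\}$ contains a member of $H$ and $S\setminus\{v\}$ does not. The probability that $S$ contains no member is affine in the retention probability of $v$, with slope $-\mathbb P(v\text{ is pivotal})$. Hence

$$-q_H'(u)=\sum_v\alpha_vu^{\alpha_v-1}\,\mathbb P(v\text{ is pivotal}).$$

Split the event that $v$ is pivotal according to the least $i$ such that $v\in e_i\subset S\cup\{v\}$. The $i$th part occurs exactly when the following three conditions hold:

(a) $e_i\setminus\{v\}\subset S$;

(b) no $e_j$ with $v\notin e_j$ is contained in $S$;

(c) no $e_j$ with $v\in e_j$ and $j<i$ is contained in $S\cup\{v\}$.

Given (a), conditions (b) and (c) say that $S$ contains no member of the list

$$H_{i,v}:=(e_j\setminus e_i:\ v\notin e_j\text{ or }j<i).$$

This last event depends only on units outside $e_i$, so it is independent of (a), which has probability $u^{\alpha(e_i)-\alpha_v}$. We obtain

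$$-q_H'(u)=\sum_{i=1}^r\sum_{v\in e_i}\alpha_v\,u^{\alpha(e_i)-1}\,q_{H_{i,v}}(u).\tag{16}$$

The list $H_{i,v}$ omits the index $i$, and its members satisfy $\alpha(e)\le1$. By induction $q_{H_{i,v}}$ is completely monotone on $(0,1]$, that is, it satisfies the stated sign conditions. So is $u^{\alpha(e_i)-1}$, because its exponent is nonpositive. Sums and products of completely monotone functions are completely monotone, by the Leibniz rule. Thus (16) and $q_H\ge0$ prove the first assertion.

The function $q_H$ is a finite linear combination of real powers of $u$. It therefore equals its Taylor series at $u=1$ for $|1-u|<1$, and the coefficients $\pi_k(H)=(-1)^kq_H^{(k)}(1)/k!$ are nonnegative. Under the additional assumptions $q_H(1)=0$ and $1-q_H(u)\le\sum_iu^{\alpha(e_i)}\to0$ as $u\downarrow0$. Monotone convergence gives $\sum_{k\ge1}\pi_k(H)=1$. $\square$

PROOF OF PROPOSITION 2. Given $S_t$, the set $S_{ut}$ retains each $v\in S_t$ independently with probability $u^{\alpha_v}$. By (4),

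$$\mathbb E[K(ut)\mid S_t]=\sum_{k\ge1}\Phi_k(t)\{1-(1-u)^k\},\qquad0<u\le1.\tag{17}$$

Taking $t=T$ and then expectations yields the first formula in (5). For general $t$ it follows that

$$\sum_{k\ge1}\mathbb E[\Phi_k(t)]\{1-(1-u)^k\}=\sum_{a\ge1}m_a\Big\{1-\Big(1-\frac tT+\frac tT(1-u)\Big)^a\Big\}.$$

Both sides are absolutely convergent power series in $1-u$. Comparing coefficients yields the second formula. $\square$

PROOF OF PROPOSITION 3. We use Harris's inequality [15], by which decreasing events are positively correlated under a product measure, in the spirit of [3]. Write $S=S_t$ and let $S'$ be an independent copy. For $B\subset V$, let $H_x[B]$ be the family of supports of species $x$ contained in $B$. Fix $x\ne y$, and let $D$ be the event that $x$ and $y$ are adjacent in $S\cup S'$. We claim that, for all possible values $H$ and $H'$,

$$\mathbb P(H_x[S]=H,\ H_y[S]=H')\ge\mathbb P(H_x[S]=H,\ H_y[S']=H',\ D^c).\tag{18}$$

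Let $W$ and $W'$ be the unions of the members of $H$ and $H'$. If they intersect, the right-hand side is zero. Suppose they are disjoint. The event on the left is the intersection of $\{W\cup W'\subset S\}$ with

$$\{H_x[S\cup W\cup W']=H\}\quad\text{and}\quad\{H_y[S\cup W\cup W']=H'\}.$$

These two events only forbid additional supports. They are therefore decreasing, and they do not depend on the units in $W\cup W'$. By Harris's inequality and independence, the left-hand side of (18) is at least

$$\mathbb P(W\subset S,\ H_x[S\cup W']=H)\ \mathbb P(W'\subset S',\ H_y[S'\cup W]=H').$$

The event on the right of (18) implies both events in this product. Indeed, a support of $x$ contained in $S\cup W'$ but not in $S$ would meet $W'$ and so imply $D$. The same holds with $x$ and $y$ interchanged. This proves (18).

Consequently, the total variation distance between the law of $(H_x[S],H_y[S])$ and the product of its marginals is at most $\mathbb P(D)$. Given $S\cup S'$, its units belong to $S$ independently, each with probability at least $1/2$. Two intersecting supports contain at most $2w-1$ units in all. Hence

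$$|\operatorname{Cov}(g(H_x[S]),g(H_y[S]))|\le2b^2\,\mathbb P(D)\le4^wb^2\,\mathbb P(x,y\text{ are adjacent in }S).$$

For $x=y$ the variance is at most $b^2\,\mathbb P(H_x[S]\ne\varnothing)$. Summing over all pairs gives (6).

Finally, suppose that two species are adjacent in $S_t$ through supports $e$ and $e'$. Given $S_t$, both supports lie in $S_1$ with probability $t^{-\alpha(e\cup e')}\ge t^{-2}$. Thus $\Gamma(1)\ge t^{-2}\Gamma(t)$. $\square$

PROOF OF COROLLARY 1. The coefficients lie in $[0,2]$. Unbiasedness follows from (5) and $\mathbb E[(1-R)^{B_a}]=(1-R/T)^a$. By Proposition 3, both $\hat K$ and $K(R)$ have standard deviation at most $2^{w+1}\Gamma(1)^{1/2}$. $\square$

PROOF OF PROPOSITION 4. The bound $|h_k|\le b$ follows from (13) and $R\ge2$. Note that $h_0=0$, and put $Q_a:=1-(1-R/T)^a$. By (14),

$$Q_a-\mathbb E[h_{B_a}]=\frac1R\int_\tau^\infty\{1-L_a(y/T)\}e^{-y/R}\,dy.$$

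Since $\min(1,aR/T)\le2Q_a$, inequality (13) gives $|1-L_a(y/T)|\le2Q_a(2+y/R)e^{y/(2T)}$. With $\kappa:=1-R/(2T)\ge1/2$, we obtain

$$|Q_a-\mathbb E[h_{B_a}]|\le2Q_a\int_{\tau/R}^\infty(2+s)e^{-\kappa s}\,ds\le16\Big(1+\frac\tau R\Big)e^{-\kappa\tau/R}Q_a.\tag{19}$$

Multiply by $m_a$, which is nonnegative, and sum over $a$. By (5), $|\mathbb E\hat K_\tau-F(R)|$ is at most the first term in (9). By Proposition 3, the standard deviations of $\hat K_\tau$ and $K(R)$ are at most $2^wb\,\Gamma(1)^{1/2}$ and $2^wR\,\Gamma(1)^{1/2}$, respectively. $\square$

PROOF OF PROPOSITION 5. Note that $1/(2R)\le\gamma\le1/R$, so the last assertion follows from (10).

We first prove the upper bound. If $R>\log\nu$, then $\nu^{-\gamma}\ge e^{-1}$ and the predictor $0$ suffices. Otherwise take the stated $\tau$, which is at most $2\log\nu$. Then

$$e^{\tau/(2T)-\tau/R}=\nu^{-\gamma},\qquad b=2(\tau/R)\nu^{1/2-\gamma},\qquad\Gamma(1)^{1/2}\le\nu^{-1/2}F(R).$$

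Moreover, $R\nu^{-1/2}\le4\nu^{-1/R}\le4\nu^{-\gamma}$. This is clear for $R\le4$, and for $R>4$ it follows from $R\le\log\nu\le4\nu^{1/4}$. Substituting in (9) gives the bound.

For the lower bound we use two priors on ordinary populations, which are libraries of order $w$ for every $w$. Set

$$J:=2\nu,\qquad\tau:=\frac{T\log J}{T-1},\qquad\eta:=\frac{e^{\tau/(2T)}}4,\qquad\rho_a:=\int_1^\infty e^{-T\lambda}\frac{(T\lambda)^a}{a!}\,\frac{d\lambda}{\lambda^2}.$$

Let $d_a^\pm$ be the positive and negative parts of the numbers in Lemma A.1. Under $\mathbb P_\pm$, let the numbers of species of size $a\ge1$ be independent and Poisson, with means $J(\rho_a+\eta d_a^\pm)$. The total number of species is Poisson with mean at most $2J$. All limits below are as $\nu\to\infty$ and are uniform in $R$ and $T$.

Under either prior, the effective size $F(1)$ is a sum of terms in $[0,1]$ over a Poisson process. Its mean is at least $(1-e^{-1})J>1.2\nu$ and its variance is at most $2J$. Hence the event

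$$E:=\{F(1)\ge\nu,\ F(R)\le3J\},$$

which depends only on the library, has probability tending to one.

The data reduce to the counts $(M_k)_{k\ge1}$. These are independent and Poisson, with means $n_k^\pm$ satisfying

$$n_k^+-n_k^-=J\eta c_k,\qquad n_k^\pm\ge J\int_1^\infty\frac{e^{-\lambda}\lambda^{k-2}}{k!}\,d\lambda\ge\frac J{5k^2}.$$

Here the integral exceeds $0.21$ for $k=1$ and is at least $e^{-1}/\{k(k-1)\}$ for $k\ge2$. By Lemma A.1, the Kullback–Leibler divergence between the two laws of the data is at most

$$\sum_{k\ge1}\frac{(n_k^+-n_k^-)^2}{n_k^-}\le\frac{45J\eta^2e^{-\tau}}{\tau^2}=\frac{45}{16\tau^2}.$$

Their total variation distance is therefore at most $0.1$ for large $\nu$.

Under $\mathbb P_\pm$ the variable $K(R)$ is Poisson with mean $\xi_\pm\le2J$, and

$$\xi_+-\xi_-=J\eta G(R)=\delta J,\qquad\delta:=\tfrac14(1+\tau/R)^{-2}J^{-\gamma}.$$

Let $\hat K$ be any predictor, and suppose first that $\delta\sqrt J\ge20$. Comparing $\hat K$ with $(\xi_++\xi_-)/2$ shows that, for one of the two signs, $\mathbb P_\pm(|\hat K-\xi_\pm|\ge\delta J/2)\ge0.45$. By Chebyshev's inequality, $\mathbb P_\pm(|K(R)-\xi_\pm|\ge\delta J/4)\le0.08$. For that sign, $|\hat K-K(R)|\ge\delta J/4$ with probability at least $0.37$.

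Suppose next that $\delta\sqrt J<20$. Under either prior, $K(R)-K(1)$ is independent of the data and Poisson, with mean at least $J\int_1^\infty(e^{-\lambda}-e^{-2\lambda})\lambda^{-2}\,d\lambda$. Its atoms thus have mass $O(J^{-1/2})$. For a universal $c_0>0$ and large $\nu$, it follows that $|\hat K-K(R)|\ge c_0\sqrt J\ge c_0\delta J/20$ with probability at least $1/2$.

In both cases, intersecting with $E$ shows that, under one of the priors, the expectation of $\mathbb I_E|\hat K-K(R)|/F(R)$ is at least a universal multiple of $\delta$. Libraries in $E$ have effective size at least $\nu$. Since $\tau\le4\log\nu$ and $J^{-\gamma}\ge\nu^{-\gamma}/\sqrt2$, the lower bound follows. $\square$

PROOF OF PROPOSITION 6. (i) Fix $T>1$. Regard the array on $[N_T]$ as a random library, with $p_v(t)=(t/T)^{1/w}$. By exchangeability and Poisson thinning, its sample at effort $t$ is distributed, up to renaming, as the array on $[N_t]$. Put $\bar F(t):=\mathbb E[K_{N_t}]$. Averaging (5) shows that $\bar F'$ is completely monotone on $(0,T)$, and hence on $(0,\infty)$ since $T$ is arbitrary. By Bernstein's theorem [26], $\bar F'(t)=\int e^{-\lambda t}\mu(d\lambda)$ for a measure $\mu$ on $[0,\infty)$.

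The inequalities $\mathbb P(N_t\ge w)\le\bar F(t)\le t$ give $\bar F(t)/t\to1$ as $t\downarrow0$. Thus $\mu$ has mass one, and integration gives the first formula in (11). The second follows by averaging (17) and comparing coefficients.

(ii) Let $N$ and $N'-N$ be Poisson with means $n$ and $m$, independent of each other and of the array. Let $\tilde K$ be the predictor of the statement computed from $[N]$ in place of $[n]$. For $T\ge R$, take as library the array on a Poisson number of units with mean $nT^{1/w}$, with the design used in (i). The predictor at effort $1$ and $K(R)$ then have the joint law of $(\tilde K,K_{N'})$.

Let $C_w$ denote constants depending only on $w$. Counting cells, and pairs of intersecting cells, gives

$$\mathbb E[F(R)]\le(n+m)^w,\qquad\mathbb E[\Gamma(1)]\le C_wn^{2w-1}.$$

For $R\ge2$, average (9), apply Jensen's inequality and let $T\to\infty$. This yields

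$$\mathbb E|\tilde K-K_{N'}|\le16\Big(1+\frac{\log n}R\Big)n^{-1/R}(n+m)^w+C_w(b+R)n^{w-1/2},$$

with $b=2(\log n/R)n^{1/2-1/R}$. For $R<2$, Corollary 1 gives the same bound with $b=2$ and without the first term.

Adding or deleting a cell alters the family of one species. It therefore changes the predictor by at most $2b$ and the number of species by at most one. Since $\mathbb E|\binom Nw-\binom nw|\le C_wn^{w-1/2}$, and similarly for $N'$,

$$\mathbb E|\tilde K-\hat K|\le C_wb\,n^{w-1/2},\qquad\mathbb E|K_{N'}-K_{n+m}|\le C_w(n+m)^{w-1/2}.$$

Adding the three bounds and using $Rn^w=(n+m)^w$ gives (12).

(iii) Sufficiency follows from (12). For necessity we use Theorem 2 of [22]. It provides universal positive constants $c_1,c_2,c_3$ such that the following holds for all $n_0$ and all $s\ge c_1$. Any predictor, based on $n_0$ i.i.d. draws, of the number of new species in $sn_0$ further draws has worst-case mean squared error at least $c_2(sn_0)^2n_0^{-c_3/s}$.

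Apply this to arrays with i.i.d. labels, taking $n_0=\binom nw$ and $1+s=\binom{n+m}w/\binom nw\ge R$. If $R/\log n$ is bounded away from zero along a subsequence, then so is $n_0^{-c_3/s}$. A predictor of the number of new species can be truncated to $[0,sn_0]$ without increasing its error. Its absolute error divided by $sn_0$ is then at least its squared error divided by $(sn_0)^2$. Since $sn_0/\binom{n+m}w\to1$ along the subsequence, uniform consistency fails. $\square$

PROOF OF COROLLARY 2. By (17), for $0\le z<1$,

$$\sum_{k\ge1}\frac{\mathbb E[\Phi_k(1)]}{F(1)}z^k=1-\frac{F(1-z)}{F(1)}\to1-(1-z)^\sigma=\sum_{k\ge1}\frac{\sigma(1-\sigma)_{k-1}}{k!}z^k.$$

By Proposition 1 these are probability generating functions, so their coefficients converge. By Proposition 3, the variances of $\Phi_k(1)$, $K(1)$ and $K(R)$ are $o(F(1)^2)$. Both assertions follow. $\square$

PROOF OF PROPOSITION 7. If $H$ is empty then $q_H=1$, and if it has an empty member then $q_H=0$. Otherwise choose a member $\{v_1,\ldots,v_j\}$ and condition on the first of its units that is not retained. This gives

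$$q_H(u)=\sum_{l=1}^ju^{\alpha_{v_1}+\cdots+\alpha_{v_{l-1}}}(1-u^{\alpha_{v_l}})\,q_{H^{(l)}}(u).$$

Here $H^{(l)}$ is obtained by deleting the members containing $v_l$ and removing $v_1,\ldots,v_{l-1}$ from the others. Each step has at most $w$ branches and introduces a factor vanishing at $u=1$. To find the series in $1-u$ up to degree $L$, the recursion can therefore be stopped at depth $L+1$. This proves the first assertion.

For the second we may assume $R\le\log\nu$, as in the proof of Proposition 5. Set

$$R':=\frac{R-\varepsilon}{1-\varepsilon},\qquad T':=\frac{T-\varepsilon}{1-\varepsilon},\qquad\tau':=\frac{T'\log\nu}{T'-1}.$$

Let $h'_k$, $b'$ and $\gamma'$ correspond to these values, and let $B'_a$ be binomial with parameters $a$ and $1/T'$. Define $\tilde h_k:=1-(1-\varepsilon)^k(1-h'_k)$, so that $\tilde h_0=0$ and $|\tilde h_k|\le2+b'$. Direct calculation gives

$$\mathbb E[1-\tilde h_{B_a}]=(1-\varepsilon/T)^a\,\mathbb E[1-h'_{B'_a}],\qquad1-R/T=(1-\varepsilon/T)(1-R'/T').$$

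Thus $Q_a-\mathbb E[\tilde h_{B_a}]$ is $(1-\varepsilon/T)^a$ times the corresponding difference for the primed values. Since $R'/T'\le R/T$ and $R'\ge R$, inequality (19) bounds its absolute value by $32\,\ell\,\nu^{-\gamma'}Q_a$. The rest of the proof of the upper bound in (10) now applies to $\sum_k\tilde h_k\Phi_k(1)$, and

$$\gamma'=\frac{(1-\varepsilon)(2T-R-\varepsilon)}{2(R-\varepsilon)(T-1)}\ge(1-2\varepsilon)\gamma.$$

Finally, replace $\tilde h_k$ by $1$ for $k>L$. The predictor becomes $K(1)-\sum_{k\le L}(1-\tilde h_k)\Phi_k(1)$. Since $b'\le2\nu\log\nu$ and $(1-\varepsilon)^L\le\nu^{-3}$, it changes by at most $K(1)/\nu$, which is absorbed in the constant. $\square$
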